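# A short proof that routing suffices for multicast in $K_4$-minor-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yin, Wang, Li, Wang and Xue proved that routing achieves the network-coding multicast capacity in every directed network without a $K_4$ minor. We give a short, self-contained proof of this theorem and of their stronger tree-packing theorem. We treat the edges of the underlying graph, rather than its vertices, as the receivers. The induction can then proceed one arc at a time, and at most one receiver needs repair at each step.

## 1. Introduction

Digraphs are finite and loopless. Parallel arcs and directed cycles are allowed, and each arc has unit capacity. Let $D=(V,A)$ be a digraph with a source $s$, and write $\rho(U)$ for the number of arcs entering $U\subseteq V$. A *tree* always means an arborescence in $D$ directed away from $s$. It need not be spanning, and it may consist of $s$ alone.

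For a nonempty set of receivers $T\subseteq V\setminus\{s\}$, put
$$h=\min\{\rho(U): s\notin U,\ U\cap T\neq\emptyset\}.$$
This is the multicast capacity with network coding [2]. Routing achieves it if there are $h$ arc-disjoint trees, each containing $T$. Such trees exist when $T=V\setminus\{s\}$, by Edmonds' theorem [4], but not in general. The main theorem of Yin, Wang, Li, Wang and Xue is the following.

**Theorem A** ([9, Theorem 8]). *If the underlying graph of $D$ has no $K_4$ minor, then there are $h$ arc-disjoint trees, each containing $T$.*

They derive it from a stronger statement, which they prove for link-minimal networks. We do not need that hypothesis. Let $\lambda(v)$ be the maximum number of arc-disjoint paths from $s$ to $v$.

**Theorem B** ([9, Theorem 7]). *Given a tree decomposition of $D$ of width at most $2$, there is a family of arc-disjoint trees such that:*

1. *every vertex $v\ne s$ lies in $\lambda(v)$ of the trees;*
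2. *for any two vertices $u,v\ne s$ in a common bag, at least $\min\{\rho(U): u,v\in U,\ s\notin U\}$ of the trees contain $u$ or $v$.*

**Previous proofs.** The proof in [9] is the only one I know. It passes to a link-minimal network and shows by submodular uncrossing that in-degrees then equal connectivities. It removes a leaf bag, restores the removed arcs in three phases, and verifies the result through a series of counting inequalities.

A weaker, fractional form of Theorem A follows by blocking duality from the integrality of the directed cut relaxation on series-parallel graphs [5, 7]. Abdi, Feldmann, Guenin, Könemann and Sanità [1] gave a short proof of that integrality from Lehman's theorem. It does not by itself give arc-disjoint trees.

**What is new.** The contribution is a simpler proof of Theorems A and B. It rests on two observations.

- The condition on single vertices follows from the condition on adjacent pairs, by maximality alone and in every graph.
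- The condition on adjacent pairs admits a one-arc induction. At a vertex of degree two, splitting off two arcs lowers the demand of no pair. If an entering arc cannot be split off, deleting it lowers the demand of at most one pair.

Link-minimality, submodularity and the counting argument all disappear, and the max-flow min-cut theorem is not used. The ideas of tracking pairs, of splitting off at a vertex of degree two, and of extending a tree that misses the other neighbour come from [9]. No result of [9] is used. Its results on field size and Hadwiger's conjecture are separate from Theorems A and B and are not discussed here.

## 2. The statement we prove

A digraph $D$ is *on* a simple graph $G$ if they have the same vertex set and the ends of each arc are adjacent in $G$. An edge of $G$ may carry any number of arcs in either direction, including none. We regard vertices and edges of $G$ as sets of size one and two.

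Fix an integer $k\ge0$. A *packing* is a list of $k$ arc-disjoint trees, in which the one-vertex tree may be repeated. A *cut for* $X\subseteq V$ is a set $U$ with $X\subseteq U\subseteq V\setminus\{s\}$. The *demand* of $X$ is
$$d(X)=\min\bigl(\{k\}\cup\{\rho(U): U\text{ is a cut for }X\}\bigr).$$
Thus $d(X)=k$ if $s\in X$, and $d(X)\le d(Y)$ if $X\subseteq Y$.

Given a packing, let $n(X)$ be the number of its trees that contain a vertex of $X$. The packing *serves* $X$ if $n(X)\ge d(X)$. Enlarging a tree never causes a served set to become unserved.

**Theorem 1.** *Let $D$ be a digraph on a graph $G$ with no $K_4$ minor. For every $s$ and $k$, some packing serves all vertices and all edges of $G$.*

*Theorem A follows.* Let $G$ be the underlying graph of $D$ and take $k=h$. Every receiver has demand $h$, so it lies in all $h$ trees.

*Theorem B follows.* Take $k=|A|$, and join two vertices in $G$ when they share a bag. This graph has no $K_4$ minor, since treewidth does not increase under taking minors and $K_4$ has treewidth $3$. Serving the edges gives (2). For $v\neq s$ we get $n(v)\ge d(v)\ge\lambda(v)$. Conversely, the trees containing $v$ give $n(v)$ arc-disjoint paths from $s$ to $v$, so (1) holds.

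## 3. The proof

**Lemma 2 (edges suffice).** *Let $D$ be a digraph on any graph $G$. If some packing serves all edges, then some packing serves all edges and all vertices.*

*Proof.* Among the packings that serve all edges, take one with the most arcs. It serves $s$. Let $x\neq s$. If all arcs entering $x$ are used, they lie in different trees, so $n(x)=\rho(x)\ge d(x)$. If an arc $y\to x$ is unused, then every tree containing $y$ contains $x$, since otherwise we could add the arc to it. Hence $n(x)=n(\{x,y\})\ge d(\{x,y\})\ge d(x)$. ∎

A *2-tree grown from $s$* is a graph built from a single edge containing $s$ by repeatedly joining a new vertex to both ends of an existing edge. We need one classical fact about undirected graphs [3, 8], which is proved in the appendix for completeness.

**Lemma 3.** *Let $G$ be a graph with at least two vertices and no $K_4$ minor, and let $s$ be any vertex. Then $G$ is a spanning subgraph of a 2-tree grown from $s$.*

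**Proof of Theorem 1.** The case $|V|=1$ is trivial. Adding edges to $G$ only strengthens the conclusion, so by Lemma 3 it suffices to treat 2-trees grown from $s$. We use induction on $|V|+|A|$. By Lemma 2, we need only serve the edges.

If $|V|=2$, the only edge contains $s$, and every packing serves it. Otherwise let $t\ne s$ be the last vertex added to $G$. It has exactly two neighbours $u,v$, and they are adjacent. In any digraph on $G$:

- **(a)** if $u,v\in U$, then adding $t$ to $U$ creates no new entering arc;
- **(b)** if no arc goes from $t$ to $U$, then removing $t$ from $U$ creates no new entering arc.

Up to exchanging $u$ and $v$, one of the following three cases applies. In each we define a smaller digraph $D'$, and write $\rho'$ and $d'$ for its cut and demand functions.

**Case 1: no arc enters $t$.** Let $D'=D-t$, a digraph on $G-t$. For an edge $X$ of $G$, the set $X\setminus\{t\}$ is a vertex or an edge of $G-t$. If $U$ is a cut for it in $D'$, then $U\cup\{t\}$ is a cut for $X$ in $D$ with the same entering arcs. So $d'(X\setminus\{t\})\ge d(X)$, and the packing given by induction serves every edge of $G$.

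**Case 2: there are arcs $e=v\to t$ and $f=t\to u$.** Form $D'$ on $G$ by splitting them off, that is, replacing them with one new arc $g=v\to u$. We claim that $d'(X)\ge d(X)$ for every edge $X$.

Let $U$ be a cut for $X$. We must show that $\rho'(U)\ge d(X)$. If $U\cap\{t,u,v\}=\{u,v\}$, add $t$ to $U$. If $U\cap\{t,u,v\}=\{t\}$, remove $t$ from $U$; here $t\notin X$, because every edge containing $t$ also contains $u$ or $v$. The set $U$ remains a cut for $X$, and by (a) and (b), $\rho'(U)$ does not increase.

So we may assume that $t$ is on the same side of the cut as $u$ or as $v$. Then one of $e,f$ has both ends on one side, and the other enters $U$ exactly when $g$ does. Thus $\rho'(U)=\rho(U)\ge d(X)$, as claimed.

Take the packing in $D'$ given by induction. If a tree uses $g$, replace $g$ by $e$ and $f$. All vertices of the resulting subgraph are reachable from $s$ within it, so it contains a tree on the same vertices. We obtain a packing in $D$ in which no tree has lost a vertex. It serves every edge.

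**Case 3: there is an arc $e=v\to t$, but no arc $t\to u$.** Let $D'=D-e$, still on $G$. Each demand drops by at most one. We claim that $\{t,u\}$ is the only edge whose demand can drop.

Let $U$ be a cut for an edge $X\neq\{t,u\}$. If $e$ does not enter $U$, then $\rho'(U)=\rho(U)\ge d(X)$. If $e$ enters $U$, then $v\notin U$. Hence $t\notin X$, and no arc goes from $t$ to $U$. By (b),
$$\rho'(U)\ge\rho'(U\setminus\{t\})=\rho(U\setminus\{t\})\ge d(X).$$
This proves the claim.

By induction, some packing avoiding $e$ serves every edge, except that $\{t,u\}$ may be one tree short. If it is short, then
$$n(\{t,u\})<d(\{t,u\})\le d(\{u,v\})\le n(\{u,v\}),$$
where the middle inequality follows from (a). So some tree meets $\{u,v\}$ but not $\{t,u\}$. That tree contains $v$ and not $t$. Add $e$ to it, and every edge is served. ∎

## 4. Remarks

**Why edges are the right receivers.** Splitting off can lower the demand of the vertex $t$, as it does when $t$ is reachable from $s$ and $e$ is its only entering arc. It cannot lower the demand of an edge, because an edge containing $t$ also contains one of its neighbours. Lemma 2 recovers whatever $t$ has lost, so the induction never has to count the trees through $t$.

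The table shows what replaces each step of the original proof.

| Step | In [9] | Here |
|---|---|---|
| Preparation | Link-minimality, and uncrossing to prove $\lambda(v)=\rho(v)$ | None |
| Rebuilding the packing | All arcs at $t$, in three phases with a priority rule | One tree is changed per step |
| Single vertices | Three ways to run out of trees, each excluded by a cut estimate | Lemma 2 |
| Pairs | An exact count of trees by type, compared with two cut bounds | One chain of inequalities |
| Multicast | An auxiliary source | Set $k=h$ |

**Sharpness.** The conclusion of Theorem 1 characterizes the graphs with no $K_4$ minor.

**Proposition 4.** *If $G$ has a $K_4$ minor, then there are a source $s$ and a digraph on $G$ such that, for $k=2$, no packing serves all edges.*

*Proof.* Since $K_4$ has maximum degree three, $G$ contains a subdivision of $K_4$. Call its branch vertices $s,x_1,x_2,x_3$. Direct the path from $s$ to $x_i$ away from $s$, with one arc per edge, and let $e_i$ be its first arc. On the path between $x_i$ and $x_j$, choose an edge $X_{ij}$ and direct the remaining edges towards it. Use no other arcs.

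The two ends of $X_{ij}$ are reached from $s$ by arc-disjoint paths, so $d(X_{ij})=2$. Every tree meeting $X_{ij}$ contains $e_i$ or $e_j$. Serving all three edges $X_{ij}$ would therefore put $e_1,e_2,e_3$ in pairwise different trees, but there are only two trees. ∎

## Appendix: proof of Lemma 3

We first show that some vertex $t\ne s$ has degree at most two. This fact goes back to Dirac [3]; the argument below uses Pósa's path rotation [6].

Suppose every vertex other than $s$ has degree at least three. Let $x_0=s$ if $s$ has a neighbour, and otherwise let $x_0$ be any other vertex. For every longest path $x_0x_1\dots x_m$ starting at $x_0$, the end $x_m$ is not $s$ and has all its neighbours on the path. So it has at least two neighbours $x_j$ with $j\le m-2$. Choose the path and such a neighbour so that $j$ is as large as possible.

The path $x_0\dots x_jx_mx_{m-1}\dots x_{j+1}$ is also longest. By the choice of $j$, each of the two ends $x_m$ and $x_{j+1}$ has two neighbours in $\{x_0,\dots,x_j\}$, and hence one in $\{x_0,\dots,x_{j-1}\}$. The four disjoint sets
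$$\{x_0,\dots,x_{j-1}\},\qquad\{x_j\},\qquad\{x_{j+1}\},\qquad\{x_{j+2},\dots,x_m\}$$
are therefore nonempty, connected and pairwise adjacent. They form a $K_4$ minor, a contradiction.

Now use induction on $|V|$, the case $|V|=2$ being clear. Delete a vertex $t\neq s$ of degree at most two, and join its neighbours if it has two. The result is a minor of $G$, so by induction it is a spanning subgraph of a 2-tree grown from $s$. Some edge of this 2-tree contains all neighbours of $t$. Join $t$ to both ends of that edge. ∎
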